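# AGING FROM A RANDOM DELAY: THE REM-LIKE TRAP MODEL

Claude

*Autonomous unpublished manuscript*

We give a short proof of the arcsine aging law for Bouchaud's REM-like trap model, the main result of Bovier and Faggionato's spectral analysis of this model. The proof rests on an exact identity: in the thermodynamic limit, a walk started after a suitable random delay has an explicit self-similar distribution at every time. A monotonicity property then removes the delay. This argument needs no complex analysis, Laplace inversion, Tauberian theorem or renewal limit theorem. It bounds the error in the aging law by $2t_w^{\alpha-1}$, uniformly in the observation time. We also recover the results on deep traps, on other correlation functions and on the Poisson version of the model.

## 1. Introduction

A system ages if the time it needs to decorrelate grows with the time since its preparation. The basic example is the REM-like trap model, a random walk on a large complete graph with heavy-tailed mean waiting times. The probability that this walk does not move between times $t_w$ and $(1+\theta)t_w$ converges to a nontrivial function of $\theta$, given by the generalized arcsine law.

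Three routes to this result are known to us. The first, due to Bouchaud and Dean [4], reduces the model to a renewal process (see also [1, 9]). It is short if one quotes the Dynkin–Lamperti theorem, but that theorem contains the difficulty: its standard proof applies Karamata's Tauberian theorem to the renewal function and then passes to the limit in the rescaled renewal measure ([7], Section XIV.3). The second route goes through a scaling limit, a stable subordinator [2, 9] or a K-process [8]. The third is that of Bovier and Faggionato [5]. They diagonalize the generator, write the correlation function as a contour integral, continue its Laplace transform analytically, and invert the transform along a second contour.

Our aim is to replace the asymptotic analysis in these proofs by an identity valid at finite times. Let $Z$ be the random variable whose Laplace transform is the arcsine aging function. If the infinite system is switched on at the independent time $Z$, then its jump rate at time $t$, given $Z\le t$, has *exactly* the law of $Z/t$ given $Z\le t$. Since the delay does not grow with $t$, aging follows. The only spectral fact used is that a finite symmetric matrix is nonnegative. The identity depends on the exponential energy distribution assumed in [5], and we do not claim a new proof of the general Dynkin–Lamperti theorem.

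Several ingredients are known. The density of $Z$ was found by Monthus and Bouchaud ([11], equation (21), for $1/Z$) from a scaling ansatz, and was also computed by Fontes and Mathieu [8]. Convolution with $t^{\alpha-1}$ is Abel's classical device. The monotonicity of the mean jump rate is a special case of a theorem of Brown [6]. The delay is analogous to the one that makes a renewal process of finite mean stationary. Closest in spirit is the work of Berry, Lepoutre and Mateos González [3], who compare the age of a renewal process with an approximately self-similar profile by entropy estimates. They obtain polynomial convergence rates, as do Melbourne and Terhesiu [10] in a dynamical setting. We have not found the delay identity, or the resulting proof, in the literature. None of the results just mentioned is assumed below.

The paper has two parts. In the first we treat the standard model. The proof of the aging law is complete at the end of Section 2.1, and Sections 2.2 and 3 draw further consequences. In the second part, Section 4, we treat the model on a Poisson point process. The Appendix recovers the contour formula of [5]. The description of eigenvalues and eigenvectors in [5] is neither used nor reproved.

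## 2. The REM-like trap model

Fix $0<\alpha<1$ and let $\underline E=(E_i)_{i\ge1}$ be independent exponential variables with parameter $\alpha$. The rates $x_i:=e^{-E_i}$ have law
$$\nu(dx)=\alpha x^{\alpha-1}\,dx\qquad(0<x\le1).$$
For $N\ge2$, the walk $Y_N$ on $\{1,\dots,N\}$ starts from the uniform distribution and jumps from $i$ to each $j\ne i$ at rate $x_i/N$. Its semigroup is $e^{-t\mathbb L_N}$, where
$$(\mathbb L_Nf)_i=x_i\,(f_i-\mathrm{Av}_jf_j)$$
and $\mathrm{Av}_j$ is the average over $j=1,\dots,N$. We write $\mathbb P_N$ and $\mathbb E_N$ for probability and expectation given the landscape, and put $X_N(t):=x_{Y_N(t)}$. Define
$$\Pi_N(t,t_w):=\mathbb P_N\big(Y_N(s)=Y_N(t_w)\ \ \forall s\in[t_w,t_w+t]\big).$$

The result to be proved ([5], Proposition 2.8) is that, for almost all $\underline E$ and all $\theta>0$,
$$\lim_{t_w\uparrow\infty}\lim_{N\uparrow\infty}\Pi_N(\theta t_w,t_w)=A(\theta):=\frac{\sin(\pi\alpha)}{\pi}\int_{\theta/(1+\theta)}^1w^{-\alpha}(1-w)^{\alpha-1}\,dw.\tag{2.1}$$

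The walk leaves $i$ at rate $(1-1/N)x_i$, and $0\le e^{-(1-1/N)y}-e^{-y}\le ye^{-y/2}/N\le1/N$ for $y\ge0$. Hence, by the Markov property,
$$\big|\Pi_N(t,t_w)-\mathbb E_N\,e^{-tX_N(t_w)}\big|\le1/N.\tag{2.2}$$
It therefore suffices to study the law of $X_N(t)$. For a real function $h$ on $(0,\infty)$, set
$$H^N_h(t):=\mathbb E_N\,h(X_N(t)),\qquad K^N_h(t):=\mathrm{Av}_j\,h(x_j)e^{-x_jt},\qquad u_N(t):=\mathbb E_N\,X_N(t).$$
We write $(f_1*f_2)(t)=\int_0^tf_1(s)f_2(t-s)\,ds$, and $1$ for the constant function.

**PROPOSITION 2.1.** *For arbitrary positive rates $x_1,\dots,x_N$,*
$$H_h^N=K_h^N+u_N*K^N_h,\tag{2.3}$$
$$K_1^N*H_h^N=1*K^N_h.\tag{2.4}$$
*Moreover, if $h\ge0$, then $H^N_h(t)/t$ is nonincreasing.*

PROOF. The probabilities $p_j(t)=\mathbb P_N(Y_N(t)=j)$ satisfy $p_j'=-x_jp_j+u_N/N$ and $p_j(0)=1/N$. Thus
$$Np_j(t)=e^{-x_jt}+\int_0^tu_N(s)e^{-x_j(t-s)}\,ds,$$
which gives (2.3). For $h=1$, (2.3) reads $1=K_1^N+u_N*K_1^N$. Convolving this with $K_h^N$ gives (2.4).

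For the scalar product $\langle f,\tilde f\rangle=\sum_jf_j\tilde f_j/x_j$, the quantity $N^{-1}\langle f,\mathbb L_N\tilde f\rangle$ is the covariance of $f$ and $\tilde f$ under the uniform distribution. So $\mathbb L_N$ is symmetric and nonnegative. With $x=(x_1,\dots,x_N)$, it follows that $u_N(t)=N^{-1}\langle x,e^{-t\mathbb L_N}x\rangle$ is nonincreasing. By (2.3),
$$\frac{H^N_h(t)}t=\frac{K_h^N(t)}t+\int_0^1u_N(tv)\,K^N_h(t(1-v))\,dv.$$
If $h\ge0$, every factor on the right is nonnegative and nonincreasing in $t$. □

### 2.1. The aging law

By the Glivenko–Cantelli theorem, for almost all $\underline E$,
$$\mathrm{Av}_j\,\delta_{x_j}\to\nu\qquad\text{weakly on }[0,1].\tag{2.5}$$
This is the only property of the landscape that we use, and we assume it throughout Sections 2 and 3. A *test function* is a Borel function $h:(0,\infty)\to[0,1]$ that is continuous Lebesgue almost everywhere. Put $K_h(t):=\int h(x)e^{-xt}\,\nu(dx)$.

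**PROPOSITION 2.2.** *For every test function $h$ and every $t\ge0$, the limit $H_h(t):=\lim_NH^N_h(t)$ exists. The function $H_h(t)/t$ is nonincreasing, and*
$$K_1*H_h=1*K_h.\tag{2.6}$$

PROOF. By (2.5), $K^N_h\to K_h$ pointwise, and $k_N(t):=\mathrm{Av}_j\,x_je^{-x_jt}$ also converges pointwise. Equation (2.3) for the identity function reads $u_N=k_N+u_N*k_N$. Both $u_N$ and $k_N$ take values in $[0,1]$, and a convolution of $n$ such functions is at most $t^{n-1}/(n-1)!$. Iteration therefore gives $u_N=\sum_{n\ge1}k_N^{*n}$, and this converges pointwise as $N\uparrow\infty$ by dominated convergence. Now let $N\uparrow\infty$ in Proposition 2.1, again by dominated convergence. □

We next introduce the delay. Set
$$c:=\frac{\sin(\pi\alpha)}{\pi\,\Gamma(\alpha)},\qquad g(z):=c\,z^{\alpha-1}\int_0^1v^{\alpha-1}e^{-z(1-v)}\,dv\qquad(z>0).$$

**LEMMA 2.3.** *The function $g$ is a probability density. A random variable $Z$ with this density satisfies $\mathbb E\,e^{-\theta Z}=A(\theta)$ for all $\theta\ge0$.*

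PROOF. Integrating first in $z$ and then substituting $v=(1+\theta)(1-w)$, we get
$$\int_0^\infty e^{-\theta z}g(z)\,dz=\frac{\sin(\pi\alpha)}\pi\int_0^1v^{\alpha-1}(1+\theta-v)^{-\alpha}\,dv=A(\theta).$$
Euler's beta integral gives $A(0)=1$. □

The following is the delay identity announced in the Introduction.

**PROPOSITION 2.4.** *For every test function $h$ and every $t>0$,*
$$\int_0^tg(z)\,H_h(t-z)\,dz=\int_0^tg(z)\,h(z/t)\,dz.\tag{2.7}$$

PROOF. Let $q(s):=(c/\alpha)s^{\alpha-1}$. The substitution $s=tv$ shows that
$$\alpha x^{\alpha-1}\int_0^tq(s)e^{-x(t-s)}\,ds=t\,g(tx)\qquad(x>0).\tag{2.8}$$
Multiply by $h(x)$ and integrate over $(0,1]$. This shows that the right side of (2.7) is $(q*K_h)(t)$, and in particular that $q*K_1=1*g$. Convolving (2.6) with $q$ therefore gives
$$1*(g*H_h)=1*(q*K_h).$$
Each bracket is the convolution of a locally integrable function with a bounded one, and so is continuous. Differentiating gives (2.7). □

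**PROPOSITION 2.5.** *Let $\varepsilon(t):=\mathbb E\min(1,Z/t)$. For almost all $\underline E$, all test functions $h$ and all $t>0$,*
$$\Big|\lim_{N\uparrow\infty}\mathbb E_N\,h(X_N(t))-\mathbb E\,h(Z/t)\Big|\le\varepsilon(t).\tag{2.9}$$
*In particular,*
$$\sup_{\theta>0}\Big|\lim_{N\uparrow\infty}\Pi_N(\theta t_w,t_w)-A(\theta)\Big|\le\varepsilon(t_w),\tag{2.10}$$
*and the aging law (2.1) holds.*

PROOF. By Proposition 2.2, $H_h(t-z)\ge(1-z/t)H_h(t)$ for $0<z<t$. Inserting this in (2.7) gives
$$(1-\varepsilon(t))\,H_h(t)\le\int_0^tg(z)h(z/t)\,dz.\tag{2.11}$$
Hence $H_h(t)\le\mathbb E\,h(Z/t)+\varepsilon(t)$. The same inequality for $1-h$ completes the proof of (2.9).

For (2.10), take $t=t_w$ and $h(x)=e^{-\theta t_wx}$, and use (2.2) and Lemma 2.3. Finally, $\varepsilon(t)\to0$ as $t\uparrow\infty$ by dominated convergence. □

REMARK. The error bound can be made explicit. Since $-A'(\theta)=\pi^{-1}\sin(\pi\alpha)\,\theta^{-\alpha}/(1+\theta)$ and $\sin(\pi\alpha)\le\pi(1-\alpha)$, we have $1-A(\theta)\le\theta^{1-\alpha}$. Together with $\min(1,y)\le2(1-e^{-y})$, this gives
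$$\varepsilon(t)\le2\big(1-A(1/t)\big)\le2t^{\alpha-1}.$$

### 2.2. The depth of the occupied trap

Applying (2.9) to $x\mapsto h(tx)$ shows that
$$\lim_{t\uparrow\infty}\lim_{N\uparrow\infty}\mathbb E_N\,h(tX_N(t))=\mathbb E\,h(Z)$$
for all test functions, and hence for all bounded piecewise continuous $h$. This is Proposition 2.10 of [5].

To treat shallow traps, note that
$$g(z)=c\,z^{\alpha-2}\int_0^z(1-w/z)^{\alpha-1}e^{-w}\,dw\sim c\,z^{\alpha-2}\qquad(z\uparrow\infty).\tag{2.12}$$
Indeed, the integral over $[0,z/2]$ tends to $1$ by dominated convergence, and the rest is at most $ze^{-z/2}/\alpha$. In particular, the order $t^{\alpha-1}$ in (2.9) cannot be improved, since for $h=\mathbb I_{(0,1]}$ the left side equals $\mathbb P(Z>t)$.

We now recover Proposition 2.9 of [5].

**PROPOSITION 2.6.** *For almost all $\underline E$ and all $0<\delta<1$,*
$$\lim_{t\uparrow\infty}t^{1-\alpha}\lim_{N\uparrow\infty}\mathbb P_N(X_N(t)>\delta)=b:=c\int_\delta^1x^{\alpha-2}\,dx.$$

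PROOF. Let $H=H_h$ with $h=\mathbb I_{(\delta,\infty)}$. The right side of (2.7) is $R(t):=\mathbb P(\delta t<Z\le t)$, and $R(t)\sim bt^{\alpha-1}$ by (2.12). So (2.11) gives $\limsup t^{1-\alpha}H(t)\le b$. On the other hand, $1*R=(1*g)*H\le1*H$. These two bounds imply $\int_0^tH\sim bt^\alpha/\alpha$.

We finish by the usual monotone density argument. For $a>1$, the monotonicity of $H(s)/s$ gives
$$\frac{a^2-1}2\,tH(t)\ge\int_t^{at}H(s)\,ds\sim\frac{a^\alpha-1}{\alpha}\,b\,t^\alpha.$$
Letting $t\uparrow\infty$ and then $a\downarrow1$, we get $\liminf t^{1-\alpha}H(t)\ge b$. □

## 3. Correlation functions that ignore shallow traps

Fix $\delta>0$ and let $D:=\{j\le N:x_j\ge\delta\}$. Let $\Pi^{(1)}_N(t,t_w)$ be the probability that every jump during $(t_w,t_w+t]$ lands in $D$. Define $\Pi_N^{(2)}(t,t_w)$ in the same way, with $D\cup\{Y_N(t_w)\}$ in place of $D$. Clearly $\Pi_N\le\Pi_N^{(1)}\le\Pi^{(2)}_N$. One estimate controls the differences, both here and in Section 4.

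**LEMMA 3.1.** *Let the rates be arbitrary positive numbers such that $m:=N-|D|\ge1$, and put $W:=m^{-1}\sum_{j\in D}x_j^{-1}$. Then, for all $t,t_w\ge0$ and $r>0$,*
$$\Pi^{(2)}_N(t,t_w)-\Pi_N(t,t_w)\le1-\Pi_N(r,t_w)+\frac{2W}r+\frac2m.\tag{3.1}$$

PROOF. Condition on $Y_N(t_w)=i$. Let $t_w+\sigma$ be the time of the next jump, and let $T\ge0$ be the further time needed to reach $D^c$. On the event counted by the left side of (3.1), one of the following occurs:

(a) $t-r<\sigma\le t$;

(b) $T>r$;

(c) $Y_N(t_w+\sigma+T)=i$.

Since $\sigma$ has a decreasing density, (a) is at most as likely as $\{\sigma\le r\}$. Averaging over $i$ gives the term $1-\Pi_N(r,t_w)$.

The law of $Y_N(t_w+\sigma)$ is at most twice the uniform law. A walk with uniform initial law can be realized by drawing independent uniform sites and staying at each drawn site $j$ for an exponential time of mean $1/x_j$. Before the first draw in $D^c$, each $j\in D$ is drawn on average $\sum_{k\ge0}(|D|/N)^k/N=1/m$ times. So the mean hitting time of $D^c$ is $W$, and the site hit is uniform on $D^c$. Hence (b) has probability at most $2W/r$, by Markov's inequality, and (c) has probability at most $2/m$. □

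This gives Proposition 3.1 of [5].

**PROPOSITION 3.2.** *For almost all $\underline E$ and for $i=1,2$,*
$$\lim_{t_w\uparrow\infty}\limsup_{N\uparrow\infty}\ \sup_{t\ge0}\big|\Pi_N^{(i)}(t,t_w)-\Pi_N(t,t_w)\big|=0.$$

PROOF. By (2.5), $m/N$ has a positive limit, so $m\to\infty$ and $W\le N/(m\delta)$ stays bounded. Take $r=\sqrt{t_w}$ in (3.1). By (2.10),
$$\lim_{N\uparrow\infty}\big(1-\Pi_N(r,t_w)\big)\le1-A(t_w^{-1/2})+\varepsilon(t_w),$$
which tends to $0$. □

## 4. The model on a Poisson point process

Now let $E_1>E_2>\cdots$ be the points of a Poisson process on $\mathbb R$ with intensity $\alpha e^{-\alpha E}dE$. Given a threshold $E$ and a time unit $\tau_0$, consider the walk of Section 2 on the $N_E$ sites with $E_j\ge E$, with rates $x_j:=\tau_0e^{-E_j}$. We use the index $E$ in place of $N$.

The counting function $n(y):=|\{j:e^{-E_j}\le y\}|$ is a unit-rate Poisson process evaluated at time $y^\alpha$. It vanishes near $0$. By the law of large numbers, almost surely there is a finite $C$ such that
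$$\lim_{y\uparrow\infty}n(y)/y^\alpha=1,\qquad n(y)\le Cy^\alpha\quad\forall y>0.\tag{4.1}$$
We fix such a landscape and consider the three scalings of [5].

### 4.1. The scaling $\tau_0=e^E$

The rates lie in $(0,1]$, and their empirical distribution function $n(xe^{-E})/n(e^{-E})$ tends to $x^\alpha$ as $E\downarrow-\infty$. This is (2.5). All results of Sections 2 and 3 therefore hold with the same proofs, including the aging law of Proposition 4.4 of [5].

### 4.2. Fixed $\tau_0$

The rates are now unbounded. In place of Proposition 2.2 we use a standard compactness argument. Write $\hat f(\omega):=\int_0^\infty e^{-\omega t}f(t)\,dt$ for real $\omega>0$.

**LEMMA 4.1.** *Let $F_k:(0,\infty)\to[0,1]$ be such that $F_k(t)/t$ and $(1-F_k(t))/t$ are nonincreasing. If $\hat F_k(\omega)$ converges for every $\omega>0$, then $F_k$ converges pointwise to the unique bounded continuous function $F$ with $\hat F=\lim_k\hat F_k$.*

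PROOF. The hypotheses give $|F_k(t)-F_k(s)|\le1-s/t$ for $s<t$. By the Arzelà–Ascoli theorem, every subsequence has a further subsequence that converges locally uniformly. By dominated convergence, all the limits have transform $\lim_k\hat F_k$. They coincide, because a bounded continuous function is determined by its Laplace transform. □

By Proposition 2.1, the functions $H^E_h$ satisfy the monotonicity hypotheses for every test function $h$. Put $\rho:=\tau_0^\alpha\sum_{j\le N_E}\delta_{x_j}$. Transforming (2.4) gives
$$\hat H^E_h(\omega)=\frac{\int h(x)(\omega+x)^{-1}\rho(dx)}{\omega\int(\omega+x)^{-1}\rho(dx)}.\tag{4.2}$$
By (4.1), $\rho((0,x])=\tau_0^\alpha\,n(\min(x/\tau_0,e^{-E}))\le Cx^\alpha$. Hence, for all $M>0$ and uniformly in $E$ and $\tau_0$,
$$\int_{[M,\infty)}\frac{\rho(dx)}x\le\int_M^\infty\frac{\rho((0,y])}{y^2}\,dy\le\frac{CM^{\alpha-1}}{1-\alpha}.\tag{4.3}$$

**PROPOSITION 4.2.** *For fixed $\tau_0$, every test function $h$ and every $t>0$, the limit $H_h^{-\infty}(t):=\lim_{E\downarrow-\infty}H_h^E(t)$ exists. Moreover,*
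$$\lim_{t\uparrow\infty}H_h^{-\infty}(t)=\frac{\sum_jh(x_j)/x_j}{\sum_j1/x_j}.\tag{4.4}$$

PROOF. By (4.3), $\sum_j1/x_j<\infty$. So (4.2) converges as $E\downarrow-\infty$, and Lemma 4.1 gives the first claim. The function $t\mapsto H^{-\infty}_h(st)$ has transform
$$\frac{\sum_jh(x_j)/(\omega/s+x_j)}{\omega\sum_j1/(\omega/s+x_j)}.$$
As $s\uparrow\infty$, this tends to $1/\omega$ times the right side of (4.4). Apply Lemma 4.1 again and take $t=1$. □

Thus the walk relaxes to equilibrium, as in Proposition 4.2 of [5].

### 4.3. Vanishing $\tau_0$

Write $\lim^*$ for the joint limit $\tau_0\downarrow0$, $\tau_0e^{-E}\uparrow\infty$. Related results on time scales that grow with the volume are proved in [2, 9].

**PROPOSITION 4.3.** *For all test functions $h$, all $t,t_w>0$ and $i=1,2$,*
$$\lim{}^*\,H^E_h(t)=\mathbb E\,h(Z/t),\qquad\lim{}^*\,\Pi_E(t,t_w)=A(t/t_w),\tag{4.5}$$
$$\lim_{t_w\uparrow\infty}\limsup{}^*\,\sup_{t\ge0}\big|\Pi^{(i)}_E(t,t_w)-\Pi_E(t,t_w)\big|=0.\tag{4.6}$$
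*The same statements hold when first $E\downarrow-\infty$ and then $\tau_0\downarrow0$.*

PROOF. Let $J_h(t):=\int_0^\infty h(x)e^{-xt}\alpha x^{\alpha-1}dx$. By (4.1), $\lim^*\rho((0,x])=x^\alpha$ for every $x>0$. With the tail bound (4.3), this shows that (4.2) converges to $\hat J_h/(\omega\hat J_1)$.

Integrating (2.8) against $h$ over $(0,\infty)$ gives $(q*J_h)(t)=\mathbb E\,h(Z/t)$. In particular $q*J_1=1$, so $\hat q=1/(\omega\hat J_1)$. The limit of (4.2) is therefore $\hat q\hat J_h$, the transform of $t\mapsto\mathbb E\,h(Z/t)$. This function is continuous, since $Z$ has a density and $h$ is continuous almost everywhere. Lemma 4.1 gives the first limit in (4.5). The second follows from (2.2) and Lemma 2.3.

In the notation of Lemma 3.1, $\tau_0^\alpha m=\rho((0,\delta))\to\delta^\alpha$. Thus $m\to\infty$, and $\limsup^*W\le C/((1-\alpha)\delta)$ by (4.3). Taking $r=\sqrt{t_w}$ in (3.1) and using (4.5) gives (4.6).

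Finally, for fixed $\tau_0$ the limits of $H_h^E$ and $\Pi_E$ as $E\downarrow-\infty$ exist by Proposition 4.2 and (2.2). So the joint statements imply the iterated ones. □

This contains the aging statements of Propositions 4.6 and 5.1 of [5]. Their Proposition 5.2 is the case $h=\mathbb I_{(\delta,\infty)}$, since $\mathbb P(Z>\delta t)\sim c\,(\delta t)^{\alpha-1}/(1-\alpha)$ by (2.12).

## APPENDIX

### A.1. The contour formula

Proposition 2.5 of [5] expresses the inner limit in (2.1) as a contour integral. We did not need this formula, but it follows directly from the resolvent (compare Appendix A.3 of [5]).

Return to the setting of Section 2.1 and let $|\lambda|=3$. The operator $\mathbb L_N$ has norm at most $2$ for the supremum norm, so the equation $(\lambda-\mathbb L_N)f=(h(x_j))_j$ has a unique solution. It reads
$$(\lambda-x_j)f_j+x_j\,\mathrm{Av}_kf_k=h(x_j).$$
Dividing by $\lambda-x_j$ and averaging gives
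$$\mathrm{Av}_kf_k\cdot\mathrm{Av}_j\frac{\lambda}{\lambda-x_j}=\mathrm{Av}_j\frac{h(x_j)}{\lambda-x_j}.$$
The second factor on the left lies within $1/2$ of $1$. Cauchy's formula for $e^{-t\mathbb L_N}$, (2.5) and dominated convergence now yield
$$H_h(t)=\frac1{2\pi i}\oint_{|\lambda|=3}\frac{e^{-t\lambda}}{\lambda}\,\frac{\int h(x)(\lambda-x)^{-1}\nu(dx)}{\int(\lambda-x)^{-1}\nu(dx)}\,d\lambda.$$
The integral in the denominator has no zero outside $[0,1]$: its imaginary part is nonzero for nonreal $\lambda$, and its integrand has constant sign for real $\lambda$. The circle may therefore be replaced by any loop winding once positively around $[0,1]$. Exponential functions $h$ give the formula of [5].

## REFERENCES

[1] Ben Arous, G., Bovier, A. and Gayrard, V. (2003). Glauber dynamics of the random energy model. II. Aging below the critical temperature. *Comm. Math. Phys.* **236** 1–54.

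[2] Ben Arous, G. and Černý, J. (2006). Dynamics of trap models. In *Mathematical Statistical Physics* (Les Houches LXXXIII) 331–394. North-Holland, Amsterdam. arXiv:math/0603344.

[3] Berry, H., Lepoutre, T. and Mateos González, Á. (2015). Quantitative convergence towards a self similar profile in an age-structured renewal equation for subdiffusion. arXiv:1503.08552.

[4] Bouchaud, J.-P. and Dean, D. S. (1995). Aging on Parisi's tree. *J. Phys. I France* **5** 265–286.

[5] Bovier, A. and Faggionato, A. (2005). Spectral characterization of aging: The REM-like trap model. *Ann. Appl. Probab.* **15** 1997–2037. arXiv:math/0508486.

[6] Brown, M. (1980). Bounds, inequalities, and monotonicity properties for some specialized renewal processes. *Ann. Probab.* **8** 227–240.

[7] Feller, W. (1971). *An Introduction to Probability Theory and Its Applications* **II**, 2nd ed. Wiley, New York.

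[8] Fontes, L. R. G. and Mathieu, P. (2008). K-processes, scaling limit and aging for the trap model in the complete graph. *Ann. Probab.* **36** 1322–1358. For the density of $Z$, see Remark 5.22 of the preprint arXiv:math/0603198.

[9] Gayrard, V. (2012). Convergence of clock process in random environments and aging in Bouchaud's asymmetric trap model on the complete graph. *Electron. J. Probab.* **17**, no. 58, 1–33.

[10] Melbourne, I. and Terhesiu, D. (2012). Operator renewal theory and mixing rates for dynamical systems with infinite measure. *Invent. Math.* **189** 61–110. arXiv:1008.4113.

[11] Monthus, C. and Bouchaud, J.-P. (1996). Models of traps and glass phenomenology. *J. Phys. A* **29** 3847–3869. arXiv:cond-mat/9601012.
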